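\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}
\newcommand{\m}{\mathsf m}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Lax}{Lax}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Ins}{Ins}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Thm}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}

\begin{document}
\title{Powers and the tricategory of tricategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garner and Gurski that tricategories, lax homomorphisms, pseudo-icons and modifications form a tricategory. We raise a tricategory to the power of a bicategory $J$, and show that a lax homomorphism into this power is a $J$-indexed diagram of lax homomorphisms. Whiskering, interchange and the naturality of the constraints then become special cases of facts about $1$-cells. Finally, the axioms are inherited from the tricategory of bicategories.
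\end{abstract}
\maketitle

\section{Introduction}

A natural transformation between functors $C\to D$ is itself a functor, from $C$ to the arrow category of $D$. More generally, a $J$-indexed diagram of functors $C\to D$ is a single functor $C\to[J,D]$. So whatever we know about composing functors, if we know it for every codomain, tells us something about composing transformations. For categories this remark saves little labour. We shall see that for tricategories it saves a great deal.

The result we are after is the main theorem of Garner and Gurski \cite{GG}:
\[\text{\emph{Tricategories, lax homomorphisms, pseudo-icons and modifications form a tricategory.}}\]
Their proof builds a bicategory of tricategories, enlarges it to a bicategory enriched in pseudo double categories, and extracts a tricategory using companions and coherence for tricategories. On the way, each kind of composite must be shown to satisfy the axioms for a $2$-cell, and each constraint those for a $3$-cell. These are equalities of large pasting diagrams, several of which are left to the reader. Cheng and Gurski \cite{CG} treat the one-object case directly, and Garner and Shulman \cite{GS} take the double-categorical route for enriched bicategories.

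Our proof rests on one observation. Applying $[J,-]$ to the hom-bicategories of a tricategory $\T$ gives a tricategory $[J,\T]$, and once the action on objects is fixed,
\[\Lax(\S,[J,\T])\cong[J,\Lax(\S,\T)].\]
Taking $J=\Lax(\S,\T)$, we obtain a single lax homomorphism which contains every pseudo-icon, and composing with it whiskers them all at once. Hence the only pseudo-icons whose axioms we check by hand are the associativity and unit constraints. We need neither double categories nor coherence for tricategories; the two intermediate structures of \cite{GG} are bypassed, and we do not reconstruct them. We quote only coherence for bicategories and their homomorphisms, and the fact that bicategories form a tricategory.

Treating transformations as maps into a path object goes back to B\'enabou \cite{Ben}. For $\cat{Gray}$-categories it is used by Gohla \cite{Goh}, on whose work Bourke and Lobbia \cite{BL} build. Since pseudo-icons do not move objects, the pointwise construction $[J,\T]$ is enough for us. The symmetry that we exploit belongs to Verity's closed multicategory of bicategories \cite{Ver,Cam}. From \cite{GG} we keep the definitions and the formulae for composites, the plan of lifting structure from bicategories, and the observation behind Proposition~\ref{assoc}.

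Section~\ref{cells} describes the cells and states the theorem. Section~\ref{powers} introduces powers, and Section~\ref{homs} proves the isomorphism above. We deduce whiskering and interchange in Section~\ref{whisk}, construct the constraints in Section~\ref{constraints}, and assemble the tricategory in Section~\ref{final}. That lax homomorphisms compose at all is taken as known in \cite{GG}; for completeness we prove it in Section~\ref{composites}, independently of the rest.

\textbf{Notation.}\ \ Homomorphisms of bicategories are pseudofunctors. Transformations $\sigma\colon P\To Q$ are pseudonatural, with naturality cells $\sigma_p\colon\sigma_y\cdot Pp\To Qp\cdot\sigma_x$. With modifications, these form the bicategory $[X,Y]$. For a transformation $\rho$ we write $\sigma_\rho$ for the \emph{interchanger}, the modification with components $\sigma_{\rho_x}$. A dot denotes composition along objects, $\circ$ denotes vertical composition of $2$-cells, and juxtaposition denotes the application of a homomorphism.

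A \emph{coherence cell} is one built from the constraints of bicategories and of homomorphisms. By the coherence theorem \cite[Chapter~2]{Gur}, two formal composites are related by at most one such cell. In particular, pasting diagrams have well-defined composites, which homomorphisms preserve. We suppress coherence cells from formulae. We also suppress whiskering by $1$-cells: $\psi\circ\phi$ means that $\phi$, and then $\psi$, is applied to the part of a composite which matches its domain. Cells applied to disjoint parts commute.

A tricategory \cite{GPS,Gur} has hom-bicategories, homomorphisms $\otimes$ and $I$, adjoint equivalences $a,l,r$, and invertible modifications $\pi,\mu,\lambda,\rho$, subject to three equations between $3$-cells. We write $\m$ for $\otimes$ used as a prefix. The objects of our tricategory are small relative to a fixed universe.

\section{The cells and their composites}\label{cells}

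We first restate the definitions of \cite{GG} in a form which treats $a$, $l$ and $r$ together. The \emph{words} are generated from a variable $\bullet$ and a constant $I$ by the rule that a pair of words $w=(w_1,w_2)$ gives a word $\m w=w_1\otimes w_2$. Tuples of words are always treated componentwise. In a tricategory $\T$, a word with $n$ variables names a homomorphism $\T^n\to\T$. Here $\T^n$ is a product of $n$ consecutive hom-bicategories, whose indexing objects we omit. The constraints are transformations $\theta\colon w\To w'$ between words:
\[a\colon(\bullet\otimes\bullet)\otimes\bullet\To\bullet\otimes(\bullet\otimes\bullet),\qquad l\colon I\otimes\bullet\To\bullet,\qquad r\colon\bullet\otimes I\To\bullet.\]

\begin{Defn}
A \defn{prehomomorphism} $F\colon\S\to\T$ consists of a function on objects, homomorphisms $F\colon\S(A,B)\to\T(FA,FB)$, and transformations $\chi\colon\m F^2\To F\m$ and $\iota\colon I\To FI$. Define $\chi_w\colon wF^n\To Fw$ by $\chi_\bullet=1$, $\chi_I=\iota$ and $\chi_{\m w}=\chi\cdot\m\chi_w$, and for $\theta\colon w\To w'$ put
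\[L_\theta(F)=F\theta\cdot\chi_w,\qquad R_\theta(F)=\chi_{w'}\cdot\theta.\]
A \defn{lax homomorphism} is a prehomomorphism equipped with invertible modifications $\omega_\theta\colon L_\theta(F)\TO R_\theta(F)$ for $\theta=a,l,r$, subject to the two axioms of \cite{GPS}.
\end{Defn}

The $\omega_\theta$ are the $\omega,\gamma,\delta$ of \cite{GG}. The two axioms are written out in Section~\ref{composites}. Until then we need only know that they are equations between pastings of the given $3$-cells.

\begin{Defn}
Let $F$ and $G$ be prehomomorphisms which agree on objects. A \defn{pre-icon} $\alpha\colon F\To G$ consists of transformations $\alpha\colon F\To G$ on each hom-bicategory, and invertible modifications
\[\Pi\colon\alpha\cdot\chi^F\TO\chi^G\cdot(\alpha\otimes\alpha),\qquad M\colon\alpha\cdot\iota^F\TO\iota^G.\]
Define $\Pi_w\colon\alpha\cdot\chi^F_w\TO\chi^G_w\cdot w(\alpha)$ by $\Pi_\bullet=1$, $\Pi_I=M$ and $\Pi_{\m w}=\m\Pi_w\circ\Pi$, and put
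\begin{align*}
L_\theta(\alpha)&=\Pi_w\circ\alpha_\theta\colon\ \alpha\cdot L_\theta(F)\TO L_\theta(G)\cdot w(\alpha),\\
R_\theta(\alpha)&=\theta_\alpha^{-1}\circ\Pi_{w'}\colon\ \alpha\cdot R_\theta(F)\TO R_\theta(G)\cdot w(\alpha).
\end{align*}
If $F$ and $G$ are lax homomorphisms, $\alpha$ is a \defn{pseudo-icon} when
\begin{equation}\label{IA}
R_\theta(\alpha)\circ\omega^F_\theta=\omega^G_\theta\circ L_\theta(\alpha)\qquad(\theta=a,l,r).
\end{equation}
An \defn{icon modification} $\Gamma\colon\alpha\TO\beta$ consists of modifications $\Gamma\colon\alpha\TO\beta$ on each hom-bicategory such that
\begin{equation}\label{MA}
\Pi^\beta\circ\Gamma=(\Gamma\otimes\Gamma)\circ\Pi^\alpha,\qquad M^\beta\circ\Gamma=M^\alpha.
\end{equation}
\end{Defn}

Equations \eqref{IA} and \eqref{MA} are the axioms (IA1)--(IA3) and (MA1)--(MA2) of \cite{GG}.

We turn to composition. Given lax homomorphisms $F\colon\S\to\T$ and $G\colon\T\to\U$, the composite $GF$ has the composite action on objects and hom-bicategories, and
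\[\chi^{GF}=G\chi^F\cdot\chi^G,\qquad\iota^{GF}=G\iota^F\cdot\iota^G.\]
Define $\kappa_w\colon\chi^{GF}_w\TO G\chi^F_w\cdot\chi^G_w$ by $\kappa_\bullet=1$, $\kappa_I=1$ and $\kappa_{\m w}=\chi^G_p\circ\m\kappa_w$, where $p$ is the pair $\chi^F_w$. Then put
\begin{equation}\label{omega}
\omega^{GF}_\theta=\kappa_{w'}^{-1}\circ\omega^G_\theta\circ G\omega^F_\theta\circ\kappa_w.
\end{equation}
The identity on $\T$ has identities for $\chi$ and $\iota$, and coherence cells for the $\omega_\theta$. Both are lax homomorphisms, by Proposition~\ref{comp}.

Pre-icons compose vertically by $\Pi^{\beta\cdot\alpha}=\Pi^\beta\circ\Pi^\alpha$ and $M^{\beta\cdot\alpha}=M^\beta\circ M^\alpha$. Given $\alpha\colon F\To F'$ and $\beta\colon G\To G'$, we define pre-icons $G\alpha$ and $\beta F$ by whiskering the underlying transformations and setting
\begin{equation}\label{wh}
\begin{aligned}
\Pi^{G\alpha}&=(\chi^G_{(\alpha,\alpha)})^{-1}\circ G\Pi^\alpha,&\qquad M^{G\alpha}&=GM^\alpha,\\
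\Pi^{\beta F}&=\Pi^\beta\circ\beta_{\chi^F},&M^{\beta F}&=M^\beta\circ\beta_{\iota^F}.
\end{aligned}
\end{equation}
The horizontal composite of \cite{GG} is then $\beta\otimes\alpha=G'\alpha\cdot\beta F$.

\begin{Thm}[Garner--Gurski]\label{main}
Tricategories, lax homomorphisms, pseudo-icons and icon modifications are the $0$-, $1$-, $2$- and $3$-cells of a tricategory $\cat{Tricat}_3$, with the compositions just described.
\end{Thm}

\section{Powers of a tricategory}\label{powers}

Fix a bicategory $J$. A homomorphism $P\colon X\to Y$ induces $P_*\colon[J,X]\to[J,Y]$ by whiskering. A transformation $\sigma$ induces a transformation $\sigma_*$, with components $\sigma Z$ and the interchangers as naturality cells. A modification $\Gamma$ induces $\Gamma_*$, with components $\Gamma Z$. The evaluations $[J,X]\to X$ at the objects of $J$ are strict, are jointly faithful on $2$-cells, and carry $P_*,\sigma_*,\Gamma_*$ to $P,\sigma,\Gamma$.

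\begin{Lem}\label{strict}
The operation $(-)_*$ strictly preserves identities, composites, whiskerings, interchangers and coherence cells. It preserves products up to the canonical isomorphisms.
\end{Lem}
\begin{proof}
Any equation between $2$-cells of $[J,Y]$ may be checked after evaluation, where it is trivial. There remain the equations on objects $Z$ and $1$-cells $\zeta$ of $[J,X]$. Apart from the evident ones for identities and products, these are
\begin{gather*}
(QP)Z=Q(PZ),\qquad(QP)\zeta=Q(P\zeta),\qquad(\tau\cdot\sigma)Z=\tau Z\cdot\sigma Z,\\
(Q\sigma)Z=Q(\sigma Z),\qquad(\sigma P)Z=\sigma(PZ),
\end{gather*}
and each holds on the nose by the definition of whiskering.
\end{proof}

We may therefore apply $(-)_*$ to all the data of a tricategory $\T$. The result is a tricategory $[J,\T]$, the \defn{power} of $\T$ by $J$, with the same objects and with hom-bicategories $[J,\T(A,B)]$. In the same way a lax homomorphism $G\colon\T\to\U$ gives $G_*\colon[J,\T]\to[J,\U]$, and we have $(HG)_*=H_*G_*$ and $1_*=1$.

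The second fact we need is the symmetry of \cite[Section~1.3]{Ver}. We recall the proof, as we shall use its formulae.

\begin{Lem}\label{flip}
There is an isomorphism of bicategories $[X,[J,Y]]\cong[J,[X,Y]]$, which commutes with composition by homomorphisms in $X$ and in $Y$, and with products. Write $Z\at j$ and $Z\at u$ for the values of the transpose of a homomorphism $Z$ at an object $j$ and a $1$-cell $u$ of $J$. Write $\sigma\at j$ and $\sigma\at u$ for the components and naturality cells of the transpose of a transformation $\sigma$. Then, for transformations $\rho$ between homomorphisms into $X$, and $\tau$ between homomorphisms out of $Y$,
\begin{equation}\label{rules}
(Z\rho)\at u=(Z\at u_\rho)^{-1},\qquad(\tau_*Z)\at u=\tau_{Z\at u}.
\end{equation}
\end{Lem}
\begin{proof}
An object of either side consists of homomorphisms $Z(j,-)$ and $Z(-,x)$ agreeing on objects, together with invertible squares $Z(u,f)$ satisfying the transformation axioms in each of $u$ and $f$. The isomorphism inverts these squares. A $1$-cell is a family $\sigma(j,x)$ which is a transformation in each variable, subject to one cube equation for each $(u,f)$. A $2$-cell is a family which is a modification in each variable. Composition is by pasting in each variable separately.

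A homomorphism into $X$ reindexes these data, and one out of $Y$ is applied to them; neither operation depends on the order of the variables. Finally, the components of $Z\rho$ and $\tau_*Z$ at $x$ have naturality cells $Z(u,\rho_x)$ and $\tau_{Z(u,x)}$, which gives \eqref{rules}.
\end{proof}

\section{A bicategory of lax homomorphisms}\label{homs}

In this section we construct the hom-bicategories of $\cat{Tricat}_3$, together with their universal property. We start by adjoining $\chi$ and $\iota$.

Given homomorphisms $P,Q\colon X\to Y$, their \emph{inserter} $\Ins(P,Q)$ is the following bicategory. An object is a pair $(x,\,c\colon Px\to Qx)$. A $1$-cell is a $1$-cell $p\colon x\to x'$ with an invertible $\Pi\colon Qp\cdot c\To c'\cdot Pp$. A $2$-cell is a $2$-cell of $X$ which commutes with the $\Pi$'s. Composition is by pasting. The constraints are those of $X$, which commute with the $\Pi$'s by the homomorphism axioms for $P$ and $Q$.

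\begin{Lem}\label{ins}
There is an isomorphism $[J,\Ins(P,Q)]\cong\Ins(P_*,Q_*)$.
\end{Lem}
\begin{proof}
An object on the left is a homomorphism $Z\colon J\to X$ together with cells $c_j$ and $\Pi_u$, such that the $2$-cells, composition constraints and unit constraints of $Z$ commute with the $\Pi$'s. These three conditions are the three axioms making $(c_j,\Pi_u^{-1})$ a transformation $PZ\To QZ$. A $1$-cell on the left is a transformation $\zeta\colon Z\To Z'$ together with invertible cells $\Pi_j$, such that each $\zeta_u$ is a $2$-cell of the inserter. This condition is the modification axiom for $(\Pi_j)$. On both sides, the condition on a $2$-cell is imposed at each $j$, and composites are formed at each $j$.
\end{proof}

\begin{Prop}\label{key}
Fix a function $\varphi$ from the objects of $\S$ to those of $\T$. The lax homomorphisms over $\varphi$, with their pseudo-icons and icon modifications, form a bicategory $\Lax_\varphi(\S,\T)$. For every $J$, the transposition of Lemma~\ref{flip} lifts to an isomorphism
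\[\Lax_\varphi(\S,[J,\T])\cong[J,\Lax_\varphi(\S,\T)].\]
\end{Prop}
\begin{proof}
Let $X=\prod_{A,B}[\S(A,B),\T(\varphi A,\varphi B)]$ and
\[Y=\prod_{A,B,C}[\S(B,C)\times\S(A,B),\T(\varphi A,\varphi C)]\times\prod_A[1,\T(\varphi A,\varphi A)].\]
Define $P,Q\colon X\to Y$ by $P(F)=(\m F^2,I)$ and $Q(F)=(F\m,FI)$. Their inserter is the bicategory $\Pre(\S,\T)$ of prehomomorphisms over $\varphi$, pre-icons and icon modifications. By Lemma~\ref{flip}, replacing $\T$ by $[J,\T]$ replaces $P,Q$ by $P_*,Q_*$. So Lemma~\ref{ins} gives
\[\Pre(\S,[J,\T])\cong[J,\Pre(\S,\T)].\]

Under this isomorphism, a prehomomorphism $F\colon\S\to[J,\T]$ corresponds to prehomomorphisms $F\at j$ and pre-icons $F\at u$, the latter having $\Pi=\chi\at u^{-1}$ and $M=\iota\at u^{-1}$. The naturality cell of a composite transformation is the pasting of those of its factors. Hence, by induction on $w$, the cell $\Pi_w$ for $F\at u$ is $\chi_w\at u^{-1}$. Pasting this with the two cells of \eqref{rules} gives
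\begin{equation}\label{LR}
L_\theta(F)\at u=L_\theta(F\at u)^{-1},\qquad R_\theta(F)\at u=R_\theta(F\at u)^{-1}.
\end{equation}

First take $J=\Pre(\S,\T)$, and let $F$ correspond to the identity. Then \eqref{LR} exhibits the cells $L_\theta(\alpha)^{-1}$ as the naturality cells of a transformation. So $L_\theta(\beta\cdot\alpha)=L_\theta(\beta)\circ L_\theta(\alpha)$ and $L_\theta(1)=1$, and likewise for $R_\theta$. Thus \eqref{IA} holds for identities and is stable under composition, and $\Lax_\varphi(\S,\T)$ is a bicategory.

Now let $J$ be arbitrary. To give $\omega_\theta\colon L_\theta(F)\TO R_\theta(F)$ is to give an $\omega_\theta$ for each $F\at j$, subject to the modification axiom at each $u$. By \eqref{LR}, that axiom is exactly \eqref{IA} for $F\at u$. The remaining conditions are the two axioms on a lax homomorphism into $[J,\T]$, and \eqref{IA} on a pre-icon between two such. These are equations between $3$-cells, so they hold if and only if they hold at every $j$.
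\end{proof}

We write $\Lax(\S,\T)$ for the disjoint union of the $\Lax_\varphi(\S,\T)$. When $J=\Lax_\varphi(\S,\T)$, the identity of $J$ corresponds to a \defn{generic} lax homomorphism $E\colon\S\to[J,\T]$. It satisfies $E\at F=F$ and $E\at\alpha=\alpha$.

\section{From composition to whiskering}\label{whisk}

By Proposition~\ref{key}, the lax homomorphisms $G_*F$ and $GF$ in the next statement are $J$-indexed diagrams. We have only to read off their values.

\begin{Lem}\label{values}
For lax homomorphisms $F\colon\S\to[J,\T]$ and $G\colon\T\to\U$ we have
\[(G_*F)\at j=G(F\at j),\qquad(G_*F)\at u=G(F\at u).\]
For lax homomorphisms $F\colon\S\to\T$ and $G\colon\T\to[J,\U]$ we have
\[(GF)\at j=G\at jF,\qquad(GF)\at u=G\at uF.\]
\end{Lem}
\begin{proof}
Evaluation at $j$ preserves all the operations used to define a composite, which gives the equations at $j$. At $u$, the underlying transformations agree by Lemma~\ref{flip}. By \eqref{rules}, the naturality cell at $u$ of $\chi^{G_*F}=G_*\chi^F\cdot(\chi^G)_*F^2$ is the pasting of $G(\chi^F\at u)$ with $\chi^G_{(F\at u,F\at u)}$. In the second case, that of $\chi^{GF}=G\chi^F\cdot\chi^GF^2$ is the pasting of $(G\at u_{\chi^F})^{-1}$ with $\chi^G\at u$. The inverses of these are the cells $\Pi$ of \eqref{wh}. The same argument with $\iota$ gives the cells $M$.
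\end{proof}

\begin{Prop}\label{whisker}
Let $F\colon\S\to\T$ and $G\colon\T\to\U$ be lax homomorphisms.
\begin{enumerate}
\item[(i)] The formulae \eqref{wh} define homomorphisms $G(-)\colon\Lax(\S,\T)\to\Lax(\S,\U)$ and $(-)F\colon\Lax(\T,\U)\to\Lax(\S,\U)$, which act on hom-bicategories by the usual whiskering homomorphisms.
\item[(ii)] For pseudo-icons $\alpha\colon F\To F'$ and $\beta\colon G\To G'$, the interchangers form an invertible icon modification $\beta_\alpha\colon\beta F'\cdot G\alpha\TO G'\alpha\cdot\beta F$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) Take the transposes of $G_*E$ and of $EF$, for the appropriate generic $E$, and apply Lemmas~\ref{flip} and~\ref{values}.

(ii) Let $E\colon\T\to[J,\U]$ be generic, with $G$ in $J$. By (i), $E\alpha\colon EF\To EF'$ is a pseudo-icon. Its transpose is a transformation between homomorphisms $J\to\Lax(\S,\U)$, with component $G\alpha$ at $G$. Its naturality cell at $\beta$ is an invertible icon modification, and by \eqref{rules} this is $\beta_\alpha^{-1}$.
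\end{proof}

\section{The associativity and unit constraints}\label{constraints}

We now come to the one place where \eqref{IA} is checked directly.

\begin{Prop}\label{assoc}
For composable lax homomorphisms $F,G,H$ there are pseudo-icons
\[\mathfrak a\colon(HG)F\To H(GF),\qquad\mathfrak l\colon1F\To F,\qquad\mathfrak r\colon F1\To F,\]
and three more in the reverse directions, whose underlying transformations are identities and whose $\Pi$ and $M$ are coherence cells.
\end{Prop}
\begin{proof}
In each case the source and target agree on hom-bicategories, and their $\chi$ and $\iota$ differ by coherence cells. So the pre-icons exist, and \eqref{IA} says that source and target have the same $\omega_\theta$ up to coherence cells.

For $\mathfrak a$, expand \eqref{omega} twice and commute disjoint cells. For either bracketing we get
\[K_{w'}^{-1}\circ\omega^H_\theta\circ H\omega^G_\theta\circ HG\omega^F_\theta\circ K_w,\]
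where $K_w=\kappa^{H,G}_w\circ\kappa^{HG,F}_w$ for $(HG)F$, and $K_w=H\kappa^{G,F}_w\circ\kappa^{H,GF}_w$ for $H(GF)$; here superscripts name the pair being composed. We must show that the two values of $K_w$ agree on the words bounding $a,l,r$.

For $w=\bullet$ this is clear. Otherwise $w=w_1\otimes w_2$, with each $w_i$ one of $\bullet$, $I$ and $\bullet\otimes\bullet$, so that each $\kappa_{w_i}$ is a coherence cell. Put $p=(\chi^F_{w_1},\chi^F_{w_2})$ and $q=(\chi^G_{w_1},\chi^G_{w_2})$. The two values of $K_w$ are
\[\chi^H_q\circ(H\chi^G\cdot\chi^H)_p=\chi^H_q\circ H\chi^G_p\circ\chi^H_{Gp}\quad\text{and}\quad H\chi^G_p\circ\chi^H_{Gp\cdot q}=H\chi^G_p\circ\chi^H_q\circ\chi^H_{Gp}.\]
These agree because $\chi^H_q$ and $H\chi^G_p$ are disjoint.

For $\mathfrak l$ and $\mathfrak r$, one factor in \eqref{omega} is an identity. Its $\omega_\theta$ is a coherence cell. So is each $\kappa_w$, being built from naturality cells either of an identity transformation or at identity $1$-cells.
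\end{proof}

Their naturality requires no further calculation.

\begin{Prop}\label{natural}
For pseudo-icons $\alpha\colon F\To F'$, $\beta\colon G\To G'$ and $\gamma\colon H\To H'$, coherence cells form icon modifications
\[\mathfrak a\cdot(HG)\alpha\cong H(G\alpha)\cdot\mathfrak a,\qquad\mathfrak a\cdot(H\beta)F\cong H(\beta F)\cdot\mathfrak a,\qquad\mathfrak a\cdot(\gamma G)F\cong\gamma(GF)\cdot\mathfrak a,\]
as well as $\mathfrak l\cdot1\alpha\cong\alpha\cdot\mathfrak l$ and $\mathfrak r\cdot\alpha1\cong\alpha\cdot\mathfrak r$. The same holds for the three reverse pseudo-icons.
\end{Prop}
\begin{proof}
Apply Proposition~\ref{assoc} to the triples $(E,G_*,H_*)$, $(F,E,H_*)$ and $(F,G,E)$, with $E$ generic, and transpose. We obtain transformations with components $\mathfrak a$. By Lemma~\ref{values}, their naturality cells at $\alpha$, $\beta$ and $\gamma$ have the displayed boundaries. They are coherence cells because the underlying transformations are identities. For $\mathfrak l$ and $\mathfrak r$, apply Proposition~\ref{assoc} to $E$ alone. The reverse pseudo-icons are treated identically.
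\end{proof}

Now fix a composable string $F_1,\dots,F_n$, and consider the lax homomorphisms obtained by bracketing it and inserting identities. Call a pseudo-icon between two of these \defn{structural} if it is built, by composition and whiskering, from identities and the pseudo-icons of Proposition~\ref{assoc}.

\begin{Prop}\label{structural}
Between any two parallel structural pseudo-icons, coherence cells form an invertible icon modification.
\end{Prop}
\begin{proof}
If $\alpha\colon V\To W$ is structural, then coherence cells give a modification $t_\alpha$ from each of its underlying transformations to the identity. Using $t_\alpha$ to cancel $\alpha$ from both sides of $\Pi^\alpha$, we obtain $\widetilde\Pi^\alpha\colon\chi^V\TO\chi^W$. We have
\[\widetilde\Pi^{\beta\cdot\alpha}=\widetilde\Pi^\beta\circ\widetilde\Pi^\alpha,\qquad\widetilde\Pi^{G\alpha}=G\widetilde\Pi^\alpha,\qquad\widetilde\Pi^{\beta F}=\widetilde\Pi^\beta.\]
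Indeed, the cancellation turns the other factors in \eqref{wh} into coherence cells: $\chi^G_{(\alpha,\alpha)}$ by the naturality and unit axioms for $\chi^G$, and $\beta_{\chi^F}$ by the modification axiom for $t_\beta$.

By induction, $\widetilde\Pi^\alpha$ is a coherence cell between two formal composites of the transformations $F_n\cdots F_{i+1}\chi^{F_i}$. It therefore depends only on $V$ and $W$, and the same goes for the analogous $\widetilde M^\alpha$. For parallel $\alpha$ and $\beta$, the equations $\widetilde\Pi^\alpha=\widetilde\Pi^\beta$ and $\widetilde M^\alpha=\widetilde M^\beta$ are exactly \eqref{MA} for $t_\beta^{-1}\circ t_\alpha$.
\end{proof}

\section{The tricategory of tricategories}\label{final}

We use the following description of the tricategory $\cat{Bicat}$; see \cite[Section~5]{GPS}, \cite[Section~5.1]{Gur} or \cite[Chapter~11]{JY}. Its hom-bicategories are the $[X,Y]$, and $\beta\otimes\alpha=G'\alpha\cdot\beta F$. The composition constraint of $\otimes$ is an interchanger pasted with coherence cells. The components of $a,l,r$ and of their adjoint inverses are identity transformations. Every other $3$-cell in the structure has coherence cells as its components.

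\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Lax(\S,\T)$ as the hom-bicategories. The forgetful homomorphisms
\[\Lax_\varphi(\S,\T)\to\prod_{A,B}[\S(A,B),\T(\varphi A,\varphi B)]\]
are strict, and faithful on $2$-cells. We shall give each remaining datum so that, at every pair $(A,B)$, it lies over the corresponding datum of $\cat{Bicat}$.

\emph{Composition and units.} Put $G\otimes F=GF$, $\beta\otimes\alpha=G'\alpha\cdot\beta F$ and $\Delta\otimes\Gamma=G'\Gamma\cdot\Delta F$. These are cells of the right kind by Proposition~\ref{whisker}(i), which also supplies the unit constraint of $\otimes$. The composition constraint is
\[G''\alpha'\cdot\beta'F'\cdot G'\alpha\cdot\beta F\ \cong\ G''\alpha'\cdot G''\alpha\cdot\beta'F\cdot\beta F\ \cong\ G''(\alpha'\cdot\alpha)\cdot(\beta'\cdot\beta)F,\]
by parts (ii) and (i) of that proposition. The homomorphism $I$ picks out the identity lax homomorphism and its identity pseudo-icon.

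\emph{The constraints $a,l,r$.} Their components are $\mathfrak a,\mathfrak l,\mathfrak r$. The naturality cell of $a$ at $(\gamma,\beta,\alpha)$ is the composite
\begin{align*}
\mathfrak a\cdot((\gamma\otimes\beta)\otimes\alpha)&\cong\mathfrak a\cdot(H'G')\alpha\cdot(H'\beta)F\cdot(\gamma G)F\\
&\cong H'(G'\alpha)\cdot H'(\beta F)\cdot\gamma(GF)\cdot\mathfrak a\ \cong\ (\gamma\otimes(\beta\otimes\alpha))\cdot\mathfrak a,
\end{align*}
formed from Propositions~\ref{whisker}(i) and~\ref{natural}. Its components are coherence cells, so it lies over the naturality cell in $\cat{Bicat}$. In the same way we have $\mathfrak l\cdot(1\otimes\alpha)\cong\mathfrak l\cdot1\alpha\cong\alpha\cdot\mathfrak l$, and similarly for $r$ and for the three adjoint inverses.

\emph{The remaining $3$-cells.} Each component of $\pi,\mu,\lambda,\rho$, and of the units and counits of the adjoint equivalences, must go between two parallel structural pseudo-icons. Proposition~\ref{structural} provides it.

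What is left to check are the homomorphism, transformation and modification axioms for these data, the triangle identities, and the three tricategory axioms. Each is an equation between icon modifications. Each holds at every $(A,B)$, because it holds in $\cat{Bicat}$, and so holds by faithfulness.
\end{proof}

\section{Composites of lax homomorphisms}\label{composites}

We end by proving the standard fact about $1$-cells which \cite{GG} quotes from \cite{Lack}.

The \emph{moves} $\theta\colon w\To w'$ are generated from $a,l,r$ and identities by three operations: composition; forming $\m\theta$ from a pair $\theta$ of moves; and forming $\theta(v)$ by substituting a tuple $v$ of words for the variables. Note that $\chi_{w(v)}=\chi_w\cdot w(\chi_v)$. We extend $\omega_\theta$ to all moves by $\omega_1=1$ and
\begin{equation}\label{rec}
\omega_{\theta'\cdot\theta}=\omega_{\theta'}\circ\omega_\theta,\qquad\omega_{\m\theta}=\m\omega_\theta\circ\chi_\theta^{-1},\qquad\omega_{\theta(v)}=\theta_{\chi_v}\circ\omega_\theta.
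\end{equation}
The pentagonator $\pi$, and the middle unitor in its mated form $\mu\colon(1\otimes l)\cdot a\TO r\otimes1$, are modifications $\xi\colon\theta\TO\theta'$ between moves. The two axioms for a lax homomorphism $F$ say that
\begin{equation}\label{HA}
\omega_{\theta'}\circ F\xi=\xi\circ\omega_\theta\qquad(\xi=\pi,\mu).
\end{equation}

\begin{Prop}\label{comp}
Identities and composites of lax homomorphisms satisfy \eqref{HA}.
\end{Prop}
\begin{proof}
For an identity, every $\omega_\theta$ is a coherence cell, and there is nothing to prove. For a composite $GF$, let $\Omega_\theta$ be the right-hand side of \eqref{omega}, now for an arbitrary move $\theta$. The $\Omega_\theta$ satisfy \eqref{HA}: we move $\xi$ past $G\omega^F$ by the axiom for $F$, and then past $\omega^G$ by the axiom for $G$. So it suffices to show that they obey the rules \eqref{rec}.

For the first rule, the inner $\kappa$'s in $\Omega_{\theta'}\circ\Omega_\theta$ cancel, and $G\omega^F_{\theta'}$ is disjoint from $\omega^G_\theta$.

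For the second, put $p=\chi^F_w$ and $p'=\chi^F_{w'}$. Expanding and commuting disjoint cells gives
\[\Omega_{\m\theta}=\m\kappa_{w'}^{-1}\circ\m\omega^G_\theta\circ\bigl[(\chi^G_{p'})^{-1}\circ(\chi^G_\theta)^{-1}\circ G\m\omega^F_\theta\circ\chi^G_p\bigr]\circ(G\chi^F_\theta)^{-1}\circ\m\kappa_w.\]
By naturality of $\chi^G$ with respect to $\omega^F_\theta\colon F\theta\cdot p\TO p'\cdot\theta$, the bracket equals $\m G\omega^F_\theta\circ(\chi^G_{F\theta})^{-1}$. Since $\chi^{GF}_\theta=G\chi^F_\theta\circ\chi^G_{F\theta}$, the whole is $\m\Omega_\theta\circ(\chi^{GF}_\theta)^{-1}$.

For the third, put $p=\chi^F_v$. Induction on $w$, using the composition axiom for the transformation $\chi^G$, gives $\kappa_{w(v)}=(\chi^G_w)_p\circ\kappa_w\circ w(\kappa_v)$. Hence
\begin{multline*}
\Omega_{\theta(v)}=w'(\kappa_v)^{-1}\circ\kappa_{w'}^{-1}\circ\theta_{\chi^G_v}\circ\bigl[(\chi^G_{w'})_p^{-1}\circ\omega^G_\theta\circ G\theta_p\circ(\chi^G_w)_p\bigr]\\
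\circ G\omega^F_\theta\circ\kappa_w\circ w(\kappa_v).
\end{multline*}
By the modification axiom for $\omega^G_\theta$ at $p$, the bracket equals $\theta_{Gp}\circ\omega^G_\theta$. So the whole is $w'(\kappa_v)^{-1}\circ\theta_{Gp\cdot\chi^G_v}\circ w(\kappa_v)\circ\Omega_\theta$. By naturality of $\theta$ with respect to $\kappa_v$, this is $\theta_{\chi^{GF}_v}\circ\Omega_\theta$.
\end{proof}

\end{document}
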